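# Weights for Riesz Transforms of Schrödinger Operators with Arbitrary Non-negative Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\Delta+V$ on $\mathbb R^n$, $n\ge3$. We determine the weights $w$ for which $\nabla L^{-1/2}$ is bounded on $L^p(w)$ for every non-negative locally integrable $V$. They are the $A_p$ weights for which Caccioppoli's inequality for bounded superharmonic functions holds in $L^p(w)$. The supremum of the operator norms is comparable to the constant in that inequality. We solve the same problem for $V^{1/2}L^{-1/2}$, where the class is smaller. Up to one endpoint, the condition for $\nabla L^{-1/2}$ is a reverse Hölder inequality tested only on sets of codimension two. We also characterize the weights that work for all potentials lying above a given reverse Hölder potential. These may grow exponentially.

## 1. Introduction and Statement of Main Results

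For $1<p<\infty$, the Riesz transform $\nabla(-\Delta)^{-1/2}$ is bounded on $L^p(w)$ exactly when $w\in A_p$ [HMW, CF], and the sharp dependence on $[w]_{A_p}$ is known [Pe]. Li, Rahm and Wick [LRW] asked which weights, and which quantitative estimates, take over when the Laplacian is replaced by another operator. They treated maximal functions and fractional integrals of $L=-\Delta+V$ with $V$ in the reverse Hölder class $RH_{n/2}$, using the classes $A_p^\infty$ of [BHS]. Bailey [Ba] enlarged these classes. Recently Wang, Yan and Yang [WYY] characterized the weights of $\nabla L^{-1/2}$ for such potentials.

These results rest on the reverse Hölder condition. For a general $0\le V\in L^1_{\rm loc}$ there is no useful critical radius and no uniform Harnack inequality, and the kernel of $\nabla L^{-1/2}$ has no Calderón–Zygmund bounds. The operator is nevertheless bounded on $L^p$ for $1<p\le2$ [Si, DOY]. The best weighted theorem we know that covers all potentials belongs to the limited range theory of Auscher and Martell [AM].

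**Theorem A** ([SY])**.** *If $1<p<2$ and $w\in A_p\cap RH_{(2/p)'}$, then $\nabla L^{-1/2}$ is bounded on $L^p(w)$ for every $0\le V\in L^1_{\rm loc}$.*

We replace this sufficient condition by a necessary and sufficient one. Throughout, $n\ge3$, $1<p<\infty$, and potentials are non-negative and locally integrable. Boundedness on $L^p(w)$ refers to bounded compactly supported functions.

Let $[w]_{C_p}$ and $[w]_{D_p}$ be the best constants in

$$\big\|\phi\,\nabla u\big\|_{L^p(w)}\le [w]_{C_p}\|\nabla\phi\|_{L^p(w)},\qquad \big\|\phi\,|\Delta u|^{1/2}\big\|_{L^p(w)}\le [w]_{D_p}\|\nabla\phi\|_{L^p(w)}. \tag{1.1}$$

Here $\phi\in C_c^\infty(\mathbb R^n)$, and $u$ ranges over the smooth superharmonic functions on $\mathbb R^n$ with $0\le u\le1$. For $p=2$ and $w=1$ these are Caccioppoli inequalities. Since $-\Delta(u-u^2/2)\ge|\nabla u|^2$, we have $[w]_{C_p}\le[w]_{D_p}$.

**Theorem 1.1.** *For a weight $w$ the following are equivalent.*

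*(a) $\nabla(-\Delta+V)^{-1/2}$ is bounded on $L^p(w)$ for every potential $V$.*

*(b) These operators are bounded uniformly in $V$.*

*(c) $w\in A_p$ and $[w]_{C_p}<\infty$.*

*In that case, with implied constants depending only on $n$, $p$ and $[w]_{A_p}$,*
$$1+\sup_V\big\|\nabla(-\Delta+V)^{-1/2}:L^p(w)\to L^p(w)\big\|\simeq1+[w]_{C_p}.$$

**Theorem 1.2.** *The same statement holds for $V^{1/2}(-\Delta+V)^{-1/2}$, with $[w]_{D_p}$ in place of $[w]_{C_p}$.*

Condition (c) can be read from the size of $w$ on certain sets. Let $R$ be a cube of side $\ell(R)$ and let $\delta=2^{-k}$. Call $E\subset R$ *$\delta$-thin* if it is a union of dyadic subcubes of $R$ of side $\delta\ell(R)$, and each dyadic subcube $S$ of $R$ with $\ell(S)\ge\delta\ell(R)$ contains at most $(\ell(S)/\delta\ell(R))^{n-2}$ of them. These are the discretized $(n-2)$-dimensional sets of Katz and Tao [KT]. Put

$$d(w):=\sup\big\{s:\ w(E)\le C_s\,\delta^s\,w(R)\ \text{ for all } R,\ \delta\text{ and all $\delta$-thin }E\subset R\big\}.$$

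**Theorem 1.3.** *Let $w\in A_p$. If $p<d(w)$, then $\nabla L^{-1/2}$ is bounded on $L^p(w)$, uniformly in $V$. If $p>d(w)$, it is unbounded for some $V$. Always $d(w)\le2$, so no weight works for all potentials when $p>2$.*

A $\delta$-thin set has $|E|\le\delta^2|R|$. By Gehring's lemma, the weights in Theorem A therefore have $d(w)>p$, and Theorem A is recovered. The true class is much larger.

**Example 1.4.** (i) Let $1<p\le2$ and $w=|x|^{-\gamma}$. Each of the two transforms is bounded on $L^p(w)$ for all $V$ if and only if $-n(p-1)<\gamma<n-p$. Theorem A requires $\gamma<n(1-p/2)$.

(ii) Let $w=|x_n|^{-\gamma}$ with $0\le\gamma<1$. Then $d(w)=2-\gamma$. If $1-p/2<\gamma<2-p$, then $\nabla L^{-1/2}$ is bounded on $L^p(w)$ for all $V$, but $V^{1/2}L^{-1/2}$ is not.

A potential that is bounded from below admits more weights. Let $0\not\equiv V_0\in RH_{n/2}$, let $p^0_t$ be the heat kernel of $-\Delta+V_0$, and put
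$$\rho(x)=\sup\Big\{r>0: r^{2-n}\int_{B(x,r)}V_0\le1\Big\},\qquad W(x)=\frac{w(B(x,\rho(x)))}{|B(x,\rho(x))|}.$$
Write $w\in\mathcal A_p(V_0)$ if $w$ satisfies the $A_p$ condition on the balls $B(x,r)$ with $r\le\rho(x)$ and, for some $0<\vartheta<1$,
$$\sup_{x\ne y}\Big[\sup_{t>0}(4\pi t)^{n/2}p_t^0(x,y)\Big]^{\vartheta}\Big(\frac{W(x)}{W(y)}\Big)^{1/p}<\infty. \tag{1.2}$$
This class was introduced in [WYY]. It contains $A_p^\infty$, because for those weights $W(x)/W(y)$ grows polynomially in $|x-y|/\rho(x)$, while the bracket decays faster than any power by (2.5) below.

**Theorem B** ([WYY, Theorem 1.3])**.** *The operator $\nabla(-\Delta+V_0)^{-1/2}$ is bounded on $L^p(w)$ if and only if $w\in\mathcal A_p(V_0)$ and*
$$\|\phi\nabla\log h_B\|_{L^p(w)}\le C\|\nabla\phi\|_{L^p(w)},\qquad\phi\in C_c^\infty(B),$$
*uniformly over the balls $B$ whose radius is a fixed small multiple of $\rho$ at the center. Here $\Delta h_B=V_0h_B$ in $8B$ and $h_B=1$ on $\partial(8B)$.*

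This is the closest earlier result, and the first inequality in (1.1) is a potential-free counterpart of its last condition. The final section of [WYY] also gives tests for arbitrary potentials, which we do not use. To our knowledge, no necessary and sufficient condition on the weight alone was known.

Call a cube $Q$ with center $x_Q$ *subcritical* if $\ell(Q)\le\rho(x_Q)$.

**Theorem 1.5.** *Theorems 1.1 and 1.3 remain true for the family of all potentials $V\ge V_0$, with these changes:*

- *$A_p$ is replaced by $\mathcal A_p(V_0)$;*
- *in (1.1), $\phi$ is supported in a subcritical cube;*
- *in the definition of $d(w)$, $R$ is subcritical.*

*For $w\in\mathcal A_p(V_0)$, Theorem 1.2 remains true in the same sense. The constants depend on $n$, $p$, $V_0$ and the constants defining $\mathcal A_p(V_0)$.*

Theorem B is used only for the necessity of $w\in\mathcal A_p(V_0)$ in Theorem 1.5.

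The main difficulty is to pass from (1.1), which sees only potentials with bounded Newtonian potential, to arbitrarily large $V$. We split the dyadic cubes into trees on which a Wiener series for $V$ is small. On each tree $V$ may be replaced by a function with bounded Newtonian potential. A random thinning argument then gives the decay needed to sum over the trees.

The decay of solutions along a Wiener series goes back to Maz'ya [Ma], and decompositions into trees of this kind to Carleson and to David and Semmes [DS]. Inequalities like (1.1) are trace inequalities in the sense of [MV].

Section 2 collects preliminary facts, and Section 3 constructs the trees. Sufficiency is proved in Section 4 and necessity in Section 5. Section 6 treats thin sets and the examples. Section 7 gives an application to Dirichlet Laplacians and some open questions.

## 2. Preliminaries

### 2.1. Notation and classical facts

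Dilates $\lambda Q$ of cubes are concentric and closed. We write $\mathcal D(P)$ for the dyadic subcubes of a cube $P$, and $\langle f\rangle_Q$ for averages. Put
$$\|f\|_E=\Big(\int_E|f|^pw\Big)^{1/p},\qquad\|f\|=\|f\|_{\mathbb R^n}.$$
Let $M$ be the maximal operator over cubes, $M_qf=(M|f|^q)^{1/q}$, and $I_\alpha=(-\Delta)^{-\alpha/2}$.

Let $\mathcal P$ be the set of $0\le\mu\in L^1_{\rm loc}$ with $I_2\mu\le1$. We write $\mu(Q)=\int_Q\mu$. For $\mu\in\mathcal P$ and any cube $P$,
$$\sum_{Q\in\mathcal D(P)}\ell(Q)^{2-n}\mu(3Q)\,\mathbf 1_{3Q}\lesssim1. \tag{2.1}$$
By mollification and Fatou's lemma, (1.1) holds for $u=I_2\mu$ with $\mu\in\mathcal P$.

Let $w\in A_p$. Then $M$, $\nabla I_1$, and $M_q$ for some $q\in(1,2]$, are bounded on $L^p(w)$, and $M$ is bounded on $L^{p'}(w^{1-p'})$ [St, Chapter V]. We fix such a $q$. We also use the Fefferman–Stein inequality on a cube:
$$\|g\|_P\lesssim\Big\|\sup_{Q\in\mathcal D(P)}\big\langle|g-\langle g\rangle_Q|\big\rangle_Q\mathbf 1_Q\Big\|_P+\langle|g|\rangle_P\,w(P)^{1/p}. \tag{2.2}$$

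Next is Carleson's lemma. If $\alpha_Q\ge0$ and $\sum_{Q\subset S}\alpha_Q\le\int_SH$ for all $S\in\mathcal D(P)$, then
$$\sum_{Q\in\mathcal D(P)}\alpha_Q\inf_Q\psi\le\int_P\psi H\qquad(\psi\ge0). \tag{2.3}$$
To see this, sum over the maximal cubes with $\inf_Q\psi>t$ and integrate in $t$. In particular, suppose $\gamma_Q\ge0$ and $\sum_{Q\subset S}\gamma_Q|Q|\lesssim|S|$ for all $S$. Then $\sum_{Q\subset S}\gamma_Qw(Q)\lesssim\int_SM(w\mathbf 1_S)\lesssim w(S)$, and so
$$\sum_{Q\in\mathcal D(P)}\gamma_Q\,w(Q)\big(\inf_Q\Lambda\big)^p\lesssim\|\Lambda\|_P^p\qquad(\Lambda\ge0). \tag{2.4}$$

### 2.2. The critical function

All the theorems are proved together. We allow $V_0\equiv0$, in which case $\rho\equiv\infty$ and $\mathcal A_p(V_0)=A_p$.

If $V_0\not\equiv0$, we use the following facts from [Sh].

- $V_0\in L^r_{\rm loc}$ for some $r>n/2$.
- $\rho(y)\lesssim\rho(x)+|x-y|$, and $\rho(y)\simeq\rho(x)$ when $|x-y|\lesssim\rho(x)$.
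- $t^{2-n}\int_{B(x,t)}V_0\lesssim(t/\rho(x))^{\sigma_0}+(t/\rho(x))^{N_0}$ for some $0<\sigma_0\le N_0$.

By [DZ2], for every $N$,
$$p^0_t(x,y)\le C_N\,t^{-n/2}e^{-c|x-y|^2/t}\big(1+\sqrt t/\rho(x)\big)^{-N}. \tag{2.5}$$

Call $P$ *small* if $\ell(P)\le\eta\rho(x_P)$. The constant $\eta$ is chosen so that Lemma 2.1 holds and every cube inside $11P$ is subcritical. If $V_0\equiv0$, every cube is small.

The local $A_p$ condition is unchanged if $\rho$ is multiplied by a constant. For small $P$, the restriction of $w$ to $11P$ extends by reflection to an $A_p$ weight with uniform constant [BHS]. So in any estimate that involves $w$ only on $11P$, we may assume $w\in A_p$.

### 2.3. Kernel bounds for $L$

We have $0\le e^{-tL}(x,y)\le e^{t\Delta}(x,y)$, and the heat kernel decreases as $V$ increases. Let $f\ge0$ be bounded with compact support, and put
$$F=L^{-1/2}f=\frac1{\sqrt\pi}\int_0^\infty e^{-tL}f\,\frac{dt}{t^{1/2}},\qquad Jf=\frac1{2\sqrt\pi}\int_0^\infty e^{-tL}f\,\frac{dt}{t^{3/2}}.$$
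Then $0\le F\le I_1f$ and $0\le Jf(x)\lesssim\int|x-y|^{-n-1}f(y)\,dy$.

For $\chi\in C_c^\infty$ we have $\int(\nabla F\cdot\nabla\chi+VF\chi)=\langle f,L^{1/2}\chi\rangle$, and
$$L^{1/2}\chi=\frac1{2\sqrt\pi}\int_0^\infty(\chi-e^{-tL}\chi)\,\frac{dt}{t^{3/2}}.$$
Hence
$$\Delta F=VF+Jf\quad\text{on every open set where }f=0. \tag{2.6}$$

We also use the unweighted bound of [Si, DOY], whose constant is independent of $V$ (see also [Ou, Section 3]):
$$\|\nabla L^{-1/2}f\|_{L^q}+\|V^{1/2}L^{-1/2}f\|_{L^q}\le C_{n,q}\|f\|_{L^q},\qquad1<q\le2. \tag{2.7}$$

**Lemma 2.1.** *There are $\varepsilon,\eta>0$ with the following property. If $\mu\in\mathcal P$, $V=V_0+\varepsilon\mu$, $P$ is small, and $f\ge0$ is supported in $P$, then $L^{-1/2}f\gtrsim I_1f$ on $3P$.*

*Proof.* Let $\ell=\ell(P)$ and $G_\lambda=(\lambda^2-\Delta)^{-1}$. The resolvent identity gives $(L+\lambda^2)^{-1}\ge G_\lambda-G_\lambda VG_\lambda$, first for bounded $V$ and then by monotone limits. Therefore
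$$L^{-1/2}\ge\frac2\pi\int_{1/\ell}^\infty(G_\lambda-G_\lambda VG_\lambda)\,d\lambda.$$
For $x,y\in3P$, the kernel of the first term is $\gtrsim|x-y|^{1-n}$. Since $G_\lambda(x)\lesssim|x|^{2-n}e^{-\lambda|x|/2}$, the kernel of the second is at most a constant times
$$\int\frac{V(z)\,e^{-(|x-z|+|z-y|)/2\ell}\,dz}{|x-z|^{n-2}|z-y|^{n-2}(|x-z|+|z-y|)}\lesssim|x-y|^{1-n}\sup_{x'\in3P}\int\frac{V(z)e^{-|x'-z|/2\ell}}{|x'-z|^{n-2}}\,dz.$$
The supremum is $\lesssim\varepsilon+\eta^{\sigma_0}$, where the second term is absent if $V_0\equiv0$. ∎

**Lemma 2.2.** *If $0\le v\le b$ and $\Delta v\ge Vv$ in $4Q$, then $I_2(Vv\mathbf 1_{3Q})\lesssim b$ on $\mathbb R^n$.*

*Proof.* The superharmonic function $b-v$ dominates the Green potential of $Vv$ in $4Q$. On $3Q\times3Q$ the Green function is comparable to $|x-y|^{2-n}$. This gives the bound on $3Q$, and the maximum principle for potentials [La] gives it everywhere. ∎

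## 3. A Stopping Time Adapted to the Potential

In this section $V\in L^r_{\rm loc}$ for some $r>n/2$, and $P$ is a fixed cube. All cubes belong to $\mathcal D(P)$. No constant depends on $V$.

### 3.1. Local solutions

Let $h_Q$ solve $\Delta h_Q=Vh_Q$ in $7Q$, with $h_Q=1$ on the boundary. It is continuous, and $0<h_Q\le1$. The function $k_Q=1-h_Q$ is the Green potential of $Vh_Q$ in $7Q$. Put
$$\kappa(Q)=\min_{4Q}k_Q.$$
This plays the role of the relative capacity of $V$ near $Q$.

For continuous $v$ and $b\ge0$, the maximum principle gives
$$\Delta v\ge Vv\ \text{ and }\ v\le b\ \text{ in }7Q\quad\Longrightarrow\quad v\le b\,h_Q. \tag{3.1}$$
The Green function of $7Q$ is comparable to $|x-y|^{2-n}$ on $6Q\times6Q$. Together with the weak Harnack inequality for superharmonic functions, this gives
$$\ell(Q)^{2-n}\int_{6Q}Vh_Q+\langle k_Q\rangle_{6Q}\lesssim\kappa(Q)\lesssim\min_{6Q}k_Q. \tag{3.2}$$
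If $Q\subsetneq R$, then $7Q\subset4R$. Iterating (3.1), we obtain
$$h_R\le h_Q\prod_{Q\subsetneq S\subset R}(1-\kappa(S))\quad\text{on }7Q. \tag{3.3}$$

### 3.2. The trees

Fix a small $\varepsilon_0=\varepsilon_0(n)>0$. For a cube $T$, let $\operatorname{ch}(T)$ consist of the maximal cubes $T'\subsetneq T$ with
$$\sum_{T'\subset S\subset T}\kappa(S)>\varepsilon_0.$$
Let $\operatorname{ch}^d(T)$ be the $d$-th generation, with $\operatorname{ch}^0(T)=\{T\}$, and let $\mathcal F=\bigcup_{d\ge0}\operatorname{ch}^d(P)$. For $T\in\mathcal F$, the tree $\mathcal R(T)$ consists of the cubes whose smallest ancestor in $\mathcal F$ is $T$. A cube counts as its own ancestor.

Call $T\in\mathcal F$ *light* if $\kappa(T)\le\varepsilon_0$, and *heavy* otherwise. If $T$ is heavy, then $\mathcal R(T)=\{T\}$. If $T$ is light, then $\sum_{R\subset S\subset T}\kappa(S)\le\varepsilon_0$ for all $R\in\mathcal R(T)$.

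Since $\kappa(S)\lesssim\ell(S)^{2-n/r}\|V\|_{L^r(7P)}$, there are finitely many generations and finitely many heavy cubes.

**Lemma 3.1.** *Let $T$ be light, let $R\in\mathcal R(T)$, and let $R'$ be a dyadic child of $R$. Then $\langle k_T\rangle_{5R}\lesssim\varepsilon_0$. If $\varepsilon_0$ is small enough, then*
$$h_R\le2h_T+\tfrac14h_{R'}\quad\text{on }7R'.$$

*Proof.* Split $Vh_T$ into its restrictions to the following sets:

- $6R$;
- $6S\setminus6S'$, where $R\subsetneq S\subset T$ and $S'$ is the child of $S$ containing $R$;
- $7T\setminus6T$.

We have $h_T\le h_S$ on $7S$. By (3.2), the potential of the first piece has average $\lesssim\kappa(R)$ on $5R$. The piece on $6S\setminus6S'$ lies at distance $\gtrsim\ell(S)$ from $5R$, so it contributes $\lesssim\kappa(S)$. The Green potential of the last piece is harmonic in $6T$ and at most $k_T$. By Harnack's inequality it is $\lesssim\kappa(T)$ on $5T$. Summing gives the first claim.

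The function $z=(h_R-2h_T)_+$ satisfies $\Delta z\ge Vz\ge0$ in $7R$. Also $z\le2k_T$, because $z\le1$ and $z=0$ where $k_T\le\frac12$. Hence on $4R$ we have $z\lesssim\langle z\rangle_{5R}\lesssim\varepsilon_0$. For small $\varepsilon_0$ this gives $z\le\frac14$ on $7R'$. Now apply (3.1). ∎

For $T\in\mathcal F$ put
$$\beta_T=1-\kappa(T)=\max_{4T}h_T,\qquad\nu_T=\beta_T^{-1}Vh_T\mathbf 1_T,\qquad\theta=e^{-\varepsilon_0/2}.$$

**Lemma 3.2.** *(i) If $T'\in\operatorname{ch}^d(T)$, then $h_T\lesssim\theta^d\beta_T$ on $4T'$, and $I_2(\nu_T\mathbf 1_{T'})\lesssim\theta^d$.*

*(ii) For every cube $S$ we have $\sum_{T\in\mathcal F,\,T\subset S}\beta_T|T|\lesssim|S|$.*

*Proof.* (i) Add the stopping conditions of the $d$ generations. Each cube is counted at most twice, so $\sum_{T'\subset S\subset T}\kappa(S)\ge\varepsilon_0d/2$. Removing the two end terms loses at most $2$. The first bound now follows from (3.3), and the second from Lemma 2.2.

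(ii) Applying (i) to the smallest member of $\mathcal F$ containing a point, we get
$$\sum_{T\in\mathcal F}(h_T/\beta_T)^{1/2}\,\mathbf 1_T\lesssim1. \tag{3.4}$$
In particular $\sum_Th_T\mathbf 1_T\lesssim1$. If $T$ is light, then $\langle h_T\rangle_T\ge\frac12$ by Lemma 3.1, provided $\varepsilon_0$ is small. This proves (ii) for the light cubes.

If $T$ is heavy, subharmonicity gives $\beta_T\lesssim\langle h_T\rangle_{5T}$. So it suffices to show
$$\sum_{T\text{ heavy}}h_T\mathbf 1_{5T}\lesssim1.$$
By (3.2), $h_T\le1-c\varepsilon_0$ on $6T$. Suppose $T,T'$ are heavy, $y\in5T\cap5T'$, and $\ell(T')\le\ell(T)/16$. Then $7T'\subset6T$, so (3.1) gives $h_T(y)\le(1-c\varepsilon_0)h_{T'}(y)$. At each scale at most $6^n$ cubes have $y\in5T$. After sorting the scales into four residue classes, the sum at $y$ is bounded by finitely many geometric series. ∎

Given a bounded function $\Lambda\ge0$ on $P$, put
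$$a_R=\ell(R)\inf_R\Lambda,\qquad\Psi_T=\sum_{R\in\mathcal R(T)}a_R\mathbf 1_R.$$
The next lemma replaces all the solutions $h_R$ in a tree by the single solution $h_T$.

**Lemma 3.3.** *(i) On each cube $Q$,*
$$\sum_{R\supset Q}a_Rh_R\lesssim a_Qh_Q+\sum_{T\in\mathcal F,\ T\supset Q}\big(\inf_Q\Psi_T\big)h_T.$$

*(ii) Let $w\in A_p$. There are functions $g_T\ge0$ supported in $T$ such that $\Psi_T\lesssim I_1g_T$ and $\sum_T\beta_T\|g_T\|^p\lesssim\|\Lambda\|_P^p$.*

*Proof.* (i) Let $R\supsetneq Q$ and $R\in\mathcal R(T)$. If $T$ is heavy, then $R=T$ and the term already appears on the right.

Suppose $T$ is light. Let $S$ be the largest cube with $Q\subset S\subsetneq R$ that belongs to $\mathcal F\cup\{Q\}$. Iterating Lemma 3.1 from $R$ down to $S$ gives
$$h_R\le3h_T+\big(\ell(S)/\ell(R)\big)^2h_S\quad\text{on }S.$$
The first terms add up to at most $3(\inf_Q\Psi_T)h_T$. Since $a_R\le a_S\,\ell(R)/\ell(S)$, the second terms belonging to a given $S$ add up to at most $a_Sh_S$. Finally, either $S=Q$, or $S\in\mathcal F$ and $a_S\le\inf_Q\Psi_S$.

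(ii) Let $g_T=\inf_{T'}\Lambda$ on each $T'\in\operatorname{ch}(T)$, and let $g_T=\Lambda$ on the remaining part $E_T$ of $T$. For $R\in\mathcal R(T)$ we have $a_R\le\ell(R)\langle g_T\rangle_R$. Hence $\Psi_T\lesssim I_1g_T$.

The sets $E_T$ are disjoint, so they contribute at most $\|\Lambda\|_P^p$. For the rest, put $\gamma_{T'}=\beta_T$ when $T'\in\operatorname{ch}(T)$. Given $S$, the cubes $T'\subset S$ whose parent in $\mathcal F$ is not contained in $S$ are disjoint. So Lemma 3.2(ii) gives $\sum_{T'\subset S}\gamma_{T'}|T'|\lesssim|S|$, and (2.4) applies. ∎

## 4. Sufficiency

### 4.1. Two local inequalities

For a cube $P$ put
$$\mathcal M_P\mu=\sup_{Q\in\mathcal D(P)}\ell(Q)^{1-n}\mu(Q)\mathbf 1_Q.$$
Let $K_1(P)$ and $K_2(P)$ be the best constants in
$$\|\mathcal M_P\mu\cdot I_1g\|_P\le K_1(P)\|g\|,\qquad\|\mu^{1/2}I_1g\|_P\le K_2(P)\|g\|,$$
where $\mu\in\mathcal P$ and $g\ge0$ is supported in $P$.

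**Lemma 4.1.** *If $w\in\mathcal A_p(V_0)$ and $P$ is small, then $K_1(P)\lesssim1+[w]_{C_p}$ and $K_2(P)\lesssim[w]_{D_p}$.*

*Proof.* By density and Fatou's lemma we may assume $g$ is smooth. Let $u=I_2\mu$. Let $\phi=\chi I_1g$, where $\chi$ is a standard cutoff equal to $1$ on $2P$ and supported in $3P$. Since $I_1g\lesssim\ell(P)Mg$ on $3P$, we have $\|\nabla\phi\|\lesssim\|g\|$. This gives the bound for $K_2$, and also
$$\|\nabla u\cdot I_1g\|_{2P}\lesssim[w]_{C_p}\|g\|.$$

Let $x\in Q\in\mathcal D(P)$. Testing $-\Delta u=\mu$ against a cutoff gives $\ell(Q)^{1-n}\mu(Q)\lesssim\langle|\nabla u|\rangle_{2Q}$. Moreover $\mu(Q)\lesssim\ell(Q)^{n-2}$ and $I_1g(x)\lesssim\ell(Q)Mg(x)+\inf_{2Q}I_1g$. Therefore
$$\mathcal M_P\mu\cdot I_1g\lesssim Mg+M\big(\mathbf 1_{2P}|\nabla u|\,I_1g\big).\qquad∎$$

The first inequality improves automatically when $\mu$ is locally small.

**Lemma 4.2.** *Let $\nu\in\mathcal P$ and $0<t\le1$. Let $T_i\in\mathcal D(P)$ be disjoint cubes with $I_2(\nu\mathbf 1_{T_i})\le t$. Then, for $g\ge0$ supported in $P$,*
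$$\Big\|I_1g\sum_i\mathcal M_{T_i}\nu\Big\|\le8\,t^{1/p'}K_1(P)\,\|g\|.$$

*Proof.* We may assume the family is finite. Let $\xi_i$ be independent random variables, equal to $1$ with probability $t$ and to $0$ otherwise. Put
$$\sigma=t^{-1}\sum_i\xi_i\,\nu\mathbf 1_{T_i},\qquad\sigma'=\sigma\,\mathbf 1_{\{I_2\sigma\le4\}}.$$
The set $\{I_2\sigma\le4\}$ is closed. By the maximum principle for potentials, $\sigma'/4\in\mathcal P$.

Given $\xi_i=1$, the expectation of $I_2\sigma(y)$ is at most $t^{-1}I_2(\nu\mathbf 1_{T_i})(y)+I_2\nu(y)\le2$. So $I_2\sigma(y)\le4$ with conditional probability at least $\frac12$. Consequently, for $Q\in\mathcal D(T_i)$,
$$\mathbb E\big[\sigma'(Q)\mid\xi_i=1\big]\ge\nu(Q)/2t.$$
By Jensen's inequality, $\mathbb E(\mathcal M_P\sigma')^p\ge t\,(\mathcal M_{T_i}\nu/2t)^p$ on $T_i$. Multiply by $(I_1g)^pw$, integrate, and apply the definition of $K_1(P)$ to $\sigma'/4$. ∎

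### 4.2. The estimate on one cube

Let $Q_0$ be a cube, and let $f\ge0$ be bounded with compact support. Put $f_\infty=f\mathbf 1_{(11Q_0)^c}$ and
$$\tau(Q_0)=\sup_{9Q_0}\big(\ell(Q_0)^{-1}L^{-1/2}f_\infty+\ell(Q_0)Jf_\infty\big).$$
Let $K_i$ be the maximum of $K_i(P)$ over the $3^n$ cubes $P$ of side $\ell(Q_0)$ that make up $3Q_0$.

**Proposition 4.3.** *Let $w\in A_p$, let $V\in L^r_{\rm loc}$ with $r>n/2$, and let $F=L^{-1/2}f$. Put $B=\|f\|_{11Q_0}+\tau(Q_0)\,w(Q_0)^{1/p}$. Then*
$$\|\nabla F\|_{Q_0}\lesssim(1+K_1)B,\qquad\|V^{1/2}F\|_{Q_0}\lesssim K_2B,$$
*with constants depending only on $n$, $p$ and $[w]_{A_p}$.*

*Proof.* Let $\Lambda=M(f\mathbf 1_{11Q_0})+\tau(Q_0)$, so that $\|\Lambda\|_{3Q_0}\lesssim B$. In Steps 1–3 we fix one of the cubes $P$ and use the notation of Section 3.

*Step 1: reduction to the trees.* For $R\in\mathcal D(P)$ with dyadic parent $\widehat R$, put $f_R=f\mathbf 1_{9\widehat R\setminus9R}$. For the top cube put $f_P=f\mathbf 1_{(9P)^c}$.

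On $7R$ we have $L^{-1/2}f_R\lesssim a_R$. For $R=P$ this uses $7P\subset9Q_0$ and the definition of $\tau$. By (2.6) and (3.1), it follows that $L^{-1/2}f_R\lesssim a_Rh_R$.

Put $F_Q=L^{-1/2}(f\mathbf 1_{(9Q)^c})=\sum_{R\supset Q}L^{-1/2}f_R$. Lemma 3.3(i) gives
$$F_Q\lesssim a_Qh_Q+\sum_{T\in\mathcal F,\ T\supset Q}\big(\inf_Q\Psi_T\big)h_T\quad\text{on }Q. \tag{4.1}$$

*Step 2: the bound for $V^{1/2}F$.* Let $Q$ shrink to a point in (4.1). This gives $F\lesssim\sum_T\Psi_Th_T$ on $P$. On $T$ we have
$$V^{1/2}h_T=\beta_T\,\nu_T^{1/2}\,(h_T/\beta_T)^{1/2}.$$
So by (3.4) and Lemma 3.3(ii),
$$V^{1/2}F\lesssim\sup_T\beta_T\,\nu_T^{1/2}I_1g_T.$$
Since $I_2\nu_T\lesssim1$ and $\beta_T\le1$,
$$\|V^{1/2}F\|_P^p\lesssim K_2^p\sum_T\beta_T\|g_T\|^p\lesssim K_2^pB^p.$$

*Step 3: an auxiliary maximal function.* For $x\in P$ define
$$\mathcal N(x)=\sup_{x\in Q\in\mathcal D(P)}\ell(Q)^{1-n}\int_QVF_Q.$$
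Insert (4.1). By (3.2), its first term contributes $\lesssim\Lambda(x)$.

If $Q\in\mathcal R(T')$, then for each $d\ge0$ there is at most one $T$ with $T'\in\operatorname{ch}^d(T)$. These are all the members of $\mathcal F$ containing $Q$. Hence
$$\mathcal N\lesssim\Lambda+\sum_{d\ge0}\ \sup_{T\in\mathcal F}\ \beta_T\,I_1g_T\sum_{T'\in\operatorname{ch}^d(T)}\mathcal M_{T'}\nu_T.$$
By Lemma 3.2(i), Lemma 4.2 applies to a constant multiple of $\nu_T$ with $t=\theta^d$. Bounding the supremum by an $\ell^p$ sum, we get
$$\|\mathcal N\|_P\lesssim B+K_1\sum_{d\ge0}\theta^{d/p'}\Big(\sum_T\beta_T\|g_T\|^p\Big)^{1/p}\lesssim(1+K_1)B. \tag{4.2}$$
This defines $\mathcal N$ on all of $3Q_0$. Set $\mathcal N=0$ elsewhere.

*Step 4: the oscillation of $\nabla F$.* Let $H=M_q(f\mathbf 1_{11Q_0})+\Lambda+M\mathcal N$. We claim that for $Q\in\mathcal D(Q_0)$,
$$\inf_{\xi\in\mathbb R^n}\langle|\nabla F-\xi|\rangle_Q\lesssim\inf_QH, \tag{4.3}$$
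and that one may take $\xi=0$ when $Q=Q_0$. Together with (2.2) and (4.2), this proves the proposition.

Let $Q=R_0\subset\dots\subset R_m=Q_0$ be the ancestors of $Q$. Put $\ell_j=\ell(R_j)$ and $\lambda=\inf_Q\Lambda$. Write
$$f=f\mathbf 1_{11Q}+\sum_{j=0}^mf_j,\qquad f_j=f\mathbf 1_{11R_{j+1}\setminus11R_j}\ \ (j<m),\qquad f_m=f_\infty.$$
By (2.7), the first term contributes $\lesssim\langle f^q\rangle_{11Q}^{1/q}$.

Let $v_j=L^{-1/2}f_j$. On $4R_j$ we have $v_j\lesssim\ell_j\lambda$ and $Jf_j\lesssim\lambda/\ell_j$. By (2.6) and Lemma 2.2, the function
$$\widetilde v_j=v_j+I_2(Vv_j\mathbf 1_{3R_j})$$
satisfies $|\widetilde v_j|\lesssim\ell_j\lambda$ and $\Delta\widetilde v_j=Jf_j$ in $3R_j$. By interior $C^{1,1/2}$ estimates, $|\nabla\widetilde v_j|\lesssim\lambda$ on $R_j$, and the oscillation of $\nabla\widetilde v_j$ on $Q$ is $\lesssim2^{-j/2}\lambda$. These bounds sum over $j$.

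It remains to treat $\nabla I_2\nu$, where $\nu=\sum_jVv_j\mathbf 1_{3R_j}$. Let $A_0=3R_0$ and $A_i=3R_i\setminus3R_{i-1}$. The average of $|\nabla I_2(\nu\mathbf 1_{A_0})|$ on $Q$ is $\lesssim\ell_0^{1-n}\nu(A_0)$. For $i\ge1$, the oscillation of $\nabla I_2(\nu\mathbf 1_{A_i})$ on $Q$ is $\lesssim2^{-i}\ell_i^{1-n}\nu(A_i)$.

On $A_i$ we have $\nu=VL^{-1/2}(f\mathbf 1_{(11R_i)^c})$. Each of the $3^n$ cubes $Q'$ making up $3R_i$ satisfies $9Q'\subset11R_i$. So $\nu\le VF_{Q'}$ on $A_i\cap Q'$, and
$$\ell_i^{1-n}\nu(A_i)\le\sum_{Q'}\inf_{Q'}\mathcal N\lesssim\langle\mathcal N\rangle_{3R_i}\le\inf_QM\mathcal N.$$
This proves (4.3). When $Q=Q_0$ we have $m=0$, and the same estimates bound $\langle|\nabla F|\rangle_{Q_0}$ itself. ∎

### 4.3. The global estimate

Lemma 4.1 and the next proposition give the sufficiency and the upper norm bounds in Theorems 1.1, 1.2 and 1.5.

**Proposition 4.4.** *Let $w\in\mathcal A_p(V_0)$ and $V\ge V_0$. With suprema taken over small cubes,*
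$$\|\nabla L^{-1/2}f\|\lesssim\big(1+\sup_PK_1(P)\big)\|f\|,\qquad\|V^{1/2}L^{-1/2}f\|\lesssim\sup_PK_2(P)\,\|f\|.$$

*Proof.* We may take $f\ge0$. Let $V_k=\max(V_0,\min(V,k))$. These potentials lie in $L^r_{\rm loc}$ and increase to $V$. By monotone convergence of forms [Sm], $F_k=(-\Delta+V_k)^{-1/2}f$ decreases to $F$. By (2.7), $\nabla F_k\to\nabla F$ weakly in $L^2$. Also $V_k^{1/2}F\le V_k^{1/2}F_k$. Bounds that are uniform in $k$ therefore pass to the limit, and we may assume $V\in L^r_{\rm loc}$.

If $V_0\equiv0$, apply Proposition 4.3 to larger and larger cubes $Q_0\supset\operatorname{supp}f$. For these $\tau(Q_0)=0$.

Suppose $V_0\not\equiv0$. Subdividing the covering of [DZ1], we cover $\mathbb R^n$ by cubes $Q_i$ with the following properties:

- $\ell_i=\ell(Q_i)\simeq\rho(x_{Q_i})$;
- the cubes $11Q_i$ have bounded overlap;
- the $3^n$ cubes making up each $3Q_i$ are small.

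By Proposition 4.3, it suffices to prove $\sum_i\tau(Q_i)^pw(Q_i)\lesssim\|f\|^p$.

Write $p_t^0=(p_t^0)^\vartheta(p_t^0)^{1-\vartheta}$. Apply (1.2) to the first factor and (2.5) to the second. This gives
$$e^{-tL}(x,y)\le p^0_t(x,y)\lesssim\Big(\frac{W(y)}{W(x)}\Big)^{1/p}t^{-n/2}e^{-c|x-y|^2/t}\Big(1+\frac{\sqrt t}{\rho(x)}\Big)^{-2}.$$
By local doubling, $W\simeq\langle w\rangle_{Q_i}$ on $11Q_i$. Integrating in $t$, we obtain
$$\tau(Q_i)\langle w\rangle_{Q_i}^{1/p}\lesssim\int\frac{\ell_i}{(\ell_i+|y-x_{Q_i}|)^{n+1}}\,W(y)^{1/p}f(y)\,dy.$$

Put $g=\sum_j|Q_j|^{-1/p}\|f\|_{Q_j}\mathbf 1_{Q_j}$. By Hölder's inequality and the local $A_p$ condition, $\int_{Q_j}W^{1/p}f\lesssim\int_{Q_j}g$. The kernel in the last display is comparable to a constant on each $Q_j$, because $\rho(y)\lesssim\rho(x)+|x-y|$. So the integral is $\lesssim\inf_{Q_i}Mg$. Therefore
$$\sum_i\tau(Q_i)^pw(Q_i)\lesssim\int(Mg)^p\,dx\lesssim\int g^p\,dx\lesssim\|f\|^p.\qquad∎$$

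## 5. Necessity

**Proposition 5.1.** *Let $w\in\mathcal A_p(V_0)$, $\mu\in\mathcal P$ and $V=V_0+\varepsilon\mu$, with $\varepsilon$ as in Lemma 2.1. Let $\phi\in C_c^\infty$ be supported in a subcritical cube.*

*(i) If $\nabla L^{-1/2}$ has norm $N$ on $L^p(w)$, then $\|\phi\,I_1\mu\|\lesssim(1+N)\|\nabla\phi\|$.*

*(ii) If $V^{1/2}L^{-1/2}$ has norm $N$ on $L^p(w)$, then $\|\phi\,\mu^{1/2}\|\lesssim N\|\nabla\phi\|$.*

*Proof.* By a partition of unity with boundedly many terms and the weighted Poincaré inequality, we may assume that $\phi$ is supported in a small cube $P$. Let $f=|\nabla\phi|$ and $F=L^{-1/2}f$. Then $|\phi|\lesssim I_1f$, and (ii) follows from Lemma 2.1.

For (i), let all cubes range over $\mathcal D(P)$, and put
$$m_Q=\ell(Q)^{1-n}\mu(3Q),\qquad\alpha_R=\ell(R)\langle f\rangle_{3R},\qquad b_Q=\sum_{R\supset Q}\alpha_R.$$
On $P$ we have $I_1\mu\lesssim\ell(P)^{-1}+\sum_Qm_Q\mathbf 1_Q$ and $I_1f\lesssim\sum_R\alpha_R\mathbf 1_R$. Multiply these estimates. By (2.1), the terms with $R\subsetneq Q$ add up to $\lesssim Mf$. So does the term with $\ell(P)^{-1}$. Hence
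$$|\phi|\,I_1\mu\lesssim Mf+\Sigma,\qquad\Sigma=\sum_Qm_Qb_Q\mathbf 1_Q.$$

Let $H=M(\mathbf 1_{4P}\nabla F)+M_qf$, so that $\|H\|_P\lesssim(1+N)\|f\|$. We first show that
$$m_Sb_S\lesssim\inf_SH\qquad(S\in\mathcal D(P)). \tag{5.1}$$
Let $F^S=L^{-1/2}(f\mathbf 1_{(5S)^c})$. By Lemma 2.1, on $3S$,
$$b_S\lesssim\ell(S)\langle f\rangle_{5S}+I_1(f\mathbf 1_{(5S)^c})\lesssim\ell(S)\langle f\rangle_{5S}+F^S.$$
By (2.6), $\Delta F^S\ge\varepsilon\mu F^S$ in the interior of $5S$. Test this against a cutoff equal to $1$ on $3S$ and supported in $4S$. Using (2.7), we get
$$\ell(S)^{1-n}\int_{3S}\mu F^S\lesssim\langle|\nabla F^S|\rangle_{4S}\lesssim\langle|\nabla F|\rangle_{4S}+\langle f^q\rangle_{5S}^{1/q}.$$
Since $\ell(S)m_S\lesssim1$, this proves (5.1).

Next, for every $R$,
$$\sum_{Q\subset R}m_Q|Q|=\sum_{Q\subset R}\ell(Q)\mu(3Q)\lesssim m_R|R|.$$
For $Q\subset S$ we have $b_Q\le b_S+\sum_{Q\subset R\subset S}\alpha_R$. So by (5.1) and (2.1),
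$$\sum_{Q\subset S}m_Qb_Q|Q|\lesssim m_Sb_S|S|+\sum_{R\subset S}\alpha_Rm_R|R|\lesssim\int_SH+\int_{3S}f\lesssim\int_SH.$$
By (2.3), $\int\Sigma\psi\lesssim\int_PH\,M\psi$ for all $\psi\ge0$. Duality gives $\|\Sigma\|\lesssim\|H\|_P$. ∎

*Completion of the proofs of Theorems 1.1, 1.2 and 1.5.* Assume (a). We first check that $w\in\mathcal A_p(V_0)$.

For the gradient, take $V=V_0$. The claim is classical if $V_0\equiv0$ [St, Chapter V], and it follows from Theorem B otherwise.

For $V^{1/2}L^{-1/2}$ only the case $V_0\equiv0$ needs proof. Given any sequence of cubes $Q_j$, the function $\mu=c\sum_j2^{-j}\ell(Q_j)^{-2}\mathbf 1_{Q_j}$ lies in $\mathcal P$. Take $V=\varepsilon\mu$. By Lemma 2.1, $V^{1/2}L^{-1/2}f\gtrsim2^{-j/2}\langle f\rangle_{Q_j}$ on $Q_j$ for $f\ge0$. So the $A_p$ ratio of $w$ on $Q_j$ is $O(2^{jp/2})$. Since the sequence was arbitrary, $w\in A_p$.

Every $u$ in (1.1) has the form $c+I_2\mu$ with $\mu=-\Delta u\in\mathcal P$, and $|\nabla u|\lesssim I_1\mu$. Suppose $[w]_{C_p}=\infty$. Then there are $u_j$ and $\phi_j$ with $\|\phi_j\nabla u_j\|>4^j\|\nabla\phi_j\|$. Put $\mu=\sum_{j\ge1}2^{-j}(-\Delta u_j)\in\mathcal P$. Proposition 5.1 for this one $\mu$ gives
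$$\|\phi_j\nabla u_j\|\lesssim2^j(1+N)\|\nabla\phi_j\|,$$
which is a contradiction for large $j$. The same argument applies to $[w]_{D_p}$. Thus (a) implies (c).

Section 4 shows that (c) implies (b), and (b) implies (a) trivially. Proposition 5.1 also gives the lower norm bounds. ∎

## 6. Thin Sets and Examples

*Proof of Theorem 1.3 and of its version in Theorem 1.5.* Fixing the last two coordinates of the subcubes splits $R$ into $\delta^{-2}$ thin sets. One of them has $w(E)\ge\delta^2w(R)$. Hence $d(w)\le2$.

Suppose the transforms are bounded for all $V\ge V_0$. By Section 5 and Lemma 4.1, $K_1(R)\lesssim1$ for small $R$. Let $E\subset R$ be $\delta$-thin, with $\delta=2^{-k}$ and $\ell=\ell(R)$. Each of the $k+1$ scales between $\delta\ell$ and $\ell$ contributes $O(1)$ to $I_2((\delta\ell)^{-2}\mathbf 1_E)$, and so do all other scales together. Thus
$$\mu=c\,(k+1)^{-1}(\delta\ell)^{-2}\mathbf 1_E\in\mathcal P.$$
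On $E$ we have $\mathcal M_R\mu\gtrsim((k+1)\delta\ell)^{-1}$ and $I_1\mathbf 1_R\gtrsim\ell$. Therefore
$$w(E)\lesssim(k+1)^p\delta^p\,w(R).$$
A subcritical cube splits into boundedly many small dyadic subcubes, so the same bound holds for it. Hence $d(w)\ge p$.

Conversely, let $p<s<d(w)$. By Proposition 4.4 it suffices to bound $K_1(P)$ for small $P$. Fix $\mu\in\mathcal P$, and put $t_Q=c\,\ell(Q)^{2-n}\mu(Q)$, with $c$ chosen so that $t_Q\le1$ for all cubes $Q$. We claim that for $R\in\mathcal D(P)$,
$$\sum_{Q\in\mathcal D(R),\ \ell(Q)=2^{-k}\ell(R)}t_Q\,w(Q)\lesssim2^{-ks}w(R). \tag{6.1}$$

To prove this, order the cubes $Q$ so that those inside any $S\in\mathcal D(R)$ are consecutive. Assign to them consecutive half-open intervals of lengths $t_Q$. Choose $y\in[0,1)$ uniformly at random, and let $E$ be the union of the cubes whose intervals meet $y+\mathbb Z$. Each $Q$ is chosen with probability $t_Q$. Also $\sum_{Q\subset S}t_Q\le(\ell(S)/\ell(Q))^{n-2}$, and the right side is an integer. So $E$ is always $2^{-k}$-thin. The left side of (6.1) equals $\mathbb E\,w(E)$, which proves the claim.

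Let $g\ge0$ be supported in $P$, and put $a_R=\ell(R)\inf_RMg$. Then $I_1g\lesssim\sum_{R\in\mathcal D(P)}a_R\mathbf 1_R$ on $P$. Since $t_Q\le1$,
$$\mathcal M_P\mu\cdot I_1g\lesssim Mg+\sup_{Q\in\mathcal D(P)}\frac{t_Q}{\ell(Q)}\mathbf 1_Q\sum_{R\supset Q}a_R.$$
For $j\in\mathbb Z$, let $\mathcal S_j$ be the family of maximal $R\in\mathcal D(P)$ with $\inf_RMg>2^j$. Summing geometric series gives
$$\sum_{R\supset Q}a_R\lesssim\sum_{k\ge0}\sup\big\{2^j\ell(R):\ R\in\mathcal S_j,\ R\supset Q,\ \ell(R)=2^k\ell(Q)\big\}.$$
Now use $t_Q^p\le t_Q$ and (6.1):
$$\|\mathcal M_P\mu\cdot I_1g\|_P\lesssim\|g\|+\sum_{k\ge0}2^{k(1-s/p)}\Big(\sum_j2^{jp}\sum_{R\in\mathcal S_j}w(R)\Big)^{1/p}\lesssim\|g\|+\|Mg\|_P\lesssim\|g\|.\qquad∎$$

*Verification of Example 1.4.* (i) We have $w\in A_p$ if and only if $-n(p-1)<\gamma<n$.

By (2.7) and Theorem 1.2, both inequalities in (1.1) hold for the weight $1$. Apply them to the pieces of $\phi$ on the annuli $|x|\simeq2^j$, multiply their $p$-th powers by $2^{-j\gamma}$, and sum. The error term is $\int|\phi|^p|x|^{-\gamma-p}$. For $\gamma<n-p$, Hardy's inequality bounds it by $C\|\nabla\phi\|^p$.

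If $\gamma\ge n-p$, there are $\phi$ equal to $1$ on the unit ball with $\|\nabla\phi\|$ arbitrarily small. Then both inequalities fail for $u=(1+|x|^2)^{(2-n)/2}$.

(ii) A $\delta$-thin set consists of at most $\delta^{2-n}$ cubes, each of $w$-measure $\lesssim\delta^{n-\gamma}w(R)$. So $d(w)\ge2-\gamma$. The cubes along $\{x_{n-1}=x_n=0\}$ show that equality holds.

Finally, let $\mu=c\,\delta^{-1}\mathbf 1_{\{|x_n|<\delta,\ |x|<1\}}$. Then $\mu\in\mathcal P$ and $\int\mu^{p/2}w\simeq\delta^{1-\gamma-p/2}$. Hence $[w]_{D_p}=\infty$ when $\gamma>1-p/2$. ∎

## 7. Conclusion

Because the bounds are uniform in $V$, they also hold for Dirichlet Laplacians, with no condition on the boundary.

**Corollary 7.1.** *Let $w\in A_p$ and $[w]_{C_p}<\infty$. Then $\nabla(-\Delta_\Omega)^{-1/2}$ is bounded on $L^p(\Omega,w)$ for every open $\Omega\subset\mathbb R^n$, uniformly in $\Omega$.*

*Proof.* Let $\Omega_j$ be smooth bounded open sets increasing to $\Omega$. Take $V=k\mathbf 1_{\Omega_j^c}$. Let $k\to\infty$ and then $j\to\infty$. In both limits the forms converge monotonically [Sm], and the functions $L^{-1/2}f$ converge monotonically for $f\ge0$. Their gradients converge weakly in $L^2$, so the bound of Theorem 1.1 passes to the limit. ∎

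At the endpoint $p=d(w)$ both outcomes occur. The weight $w=1$ is admissible for $p=2$. The weight $|x|^{p-n}$ with $1<p<2$ has index $p$ and is not admissible. This endpoint is decided by (1.1).

Three questions remain. We have not determined the sharp dependence on $[w]_{A_p}$. The dimensions $n=1,2$ are not covered, since there bounded superharmonic functions are constant and (1.1) must be modified. Finally, our theorems concern families of potentials. For one fixed potential outside the reverse Hölder classes they give only sufficient conditions.
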